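# Optimal leave-$p$-out averaging in model selection aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selecting one of $M$ candidates by empirical risk minimization (ERM) can incur an excess risk of order $\sqrt{\log M/n}$, whereas the optimal rate of aggregation is $\log M/n$. We study whether bagging closes this gap, and how large the subsamples should be. The main object is the leave-$p$-out average, that is, the mean of the ERMs computed on all subsamples of size $n-p$. A closed-form expression for the risk saved by averaging leads to an oracle inequality with leading constant one and a remainder of order
$$\frac{n\log M}{p\,(n-p)\log(en/p)}.$$
It holds for every $p$, under strong convexity of the risk and without any margin condition. Bagging is therefore an optimal aggregation procedure in expectation, and two bootstrap samples already suffice. For large dictionaries we prove a matching lower bound, including the constant. In the Gaussian model, the worst-case excess risk is smallest when $30.1\%$ of the data are left out. It is then asymptotic to $3.258\ldots\times\sigma^2\log M/n$, against $4\sigma^2\log M/n$ for half-sampling.

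## 1. Introduction

Let $f_1,\dots,f_M$ be fixed candidate estimators of an unknown function, and let $R$ be a risk. The aim of *model selection aggregation* is to build from $n$ observations an estimator $\tilde f$ satisfying an oracle inequality
$$\mathbb E\,R(\tilde f)\le\min_{j\le M}R(f_j)+\Delta_{n,M}\tag{1}$$
with the smallest possible remainder. The leading constant one matters because all candidates may be far from the target. This problem goes back to Nemirovski (2000). For quadratic risks, Tsybakov (2003) identified the best remainder as being of order $\log M/n$, and a procedure that reaches it is called *optimal*. No procedure that returns one of the $f_j$ is optimal, since its remainder is of order at least $\sqrt{\log M/n}$ in the worst case [Catoni (2004), Juditsky, Rigollet and Tsybakov (2008)]. This applies in particular to ERM and to selection on a validation sample.

Several optimal procedures are known. They include progressive mixtures [Yang (2000), Catoni (2004)], exponential weights in Gaussian models [Leung and Barron (2006)], the star algorithm [Audibert (2007)], the two-step method of Lecué and Mendelson (2009), and $Q$-aggregation [Dai, Rigollet and Zhang (2012), Lecué and Rigollet (2014)]. Each is designed around the curvature of the loss, through a temperature, a penalty or a further optimization over mixtures.

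Bagging [Breiman (1996)] uses none of this information. It repeats the selection on resampled data and averages the results. Its effect on hard decisions was studied by Bühlmann and Yu (2002). Buja and Stuetzle (2006) and Friedman and Hall (2007) related the bootstrap to half-sampling for smooth statistics. More recently, Larsen (2023) proved that bagging is optimal for realizable classification, and Soloff, Barber and Willett (2024) showed that it stabilizes any bounded algorithm.

The work closest to ours is that of Maillard, Arlot and Lerasle (2021) on *aggregated hold-out*, which averages the estimators selected on several validation sets. Their oracle inequalities follow from those for a single split by Jensen's inequality. They show that averaging does no harm, but they cannot show that it helps. A gain was obtained by Maillard (2020) in a specific problem of trigonometric density estimation. To our knowledge, it has remained open whether bagged selection improves on the worst-case rate $\sqrt{\log M/n}$ in (1), whether it is optimal, and which subsample size is best.

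We answer these questions with an idea from Celisse (2014). He observed that the leave-$p$-out (Lpo) criterion, a sum over $\binom np$ splits, reduces to binomial coefficients for quadratic contrasts. The resulting formula shows that $p$ acts as a penalty against overfitting. Here the average over splits is applied to the selected estimators instead of their scores. The same counting gives a closed form for the risk saved by averaging (Section 2.3). We then show that ERM can overfit only by being unstable, and that this saving compensates for the instability.

Section 3.1 contains the oracle inequality (Theorem 3.1) and its optimization in $p$. Section 3.2 shows that it is sharp (Theorem 3.2). Section 3.3 covers $V$-fold averaging and the bootstrap, and Section 3.4 shows that optimality does not extend to deviations. Section 4 is a discussion. Proofs are collected in the Appendix.

## 2. Leave-$p$-out averaging and its risk

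### 2.1. Statistical framework

**2.1.1. Notation and assumptions.** The observations $Z_1,\dots,Z_n$, $n\ge2$, are i.i.d. with law $P$. The dictionary $f_1,\dots,f_M$, $M\ge2$, lies in a real Hilbert space whose norm $\|\cdot\|$ may depend on $P$. Its convex hull is denoted by $\mathcal C$. Given a measurable contrast $\gamma(u;z)$, integrable for each $u\in\mathcal C$, we write
$$R(u)=\mathbb E\,\gamma(u;Z_1),\qquad \mathcal E(u)=R(u)-\min_jR(f_j),\qquad \zeta(u;z)=R(u)-\gamma(u;z).$$
Two assumptions are in force throughout.

*Strong convexity.*
$$u\mapsto R(u)-\|u\|^2\ \text{ is convex on }\mathcal C.\tag{StC}$$

*Fluctuations of the contrast.* There are $\sigma>0$ and $b\ge0$ such that, for all $u,u'\in\mathcal C$, the variable $X=\zeta(u;Z_1)-\zeta(u';Z_1)$ satisfies
$$\log\mathbb E\,e^{\lambda X}\le\frac{2\sigma^2\lambda^2\|u-u'\|^2}{1-b\lambda},\qquad 0\le\lambda<1/b.\tag{Flu}$$
By Bernstein's inequality, (Flu) follows from
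$$\operatorname{Var}X\le4\sigma^2\|u-u'\|^2\quad\text{and}\quad|X|\le3b.\tag{Bd}$$
Neither assumption relates $\|f_j-f_k\|$ to $R(f_j)-R(f_k)$. Distant candidates may have almost the same risk, which is the situation where selection fails.

**2.1.2. Examples.**

- *Density estimation.* Let $\gamma(u;x)=\|u\|^2-2u(x)$ on $L^2([0,1])$. Suppose the density $s$ is bounded and $\|f_j-f_k\|_\infty\le L$. Then (StC) and (Bd) hold with $\sigma^2=\|s\|_\infty$ and $b=4L/3$.
- *Regression with random design.* Let $\gamma(u;(x,y))=\ell(u(x),y)$. Suppose $\ell(\cdot,y)$ is $L$-Lipschitz and $\mu$-strongly convex on an interval containing the values of the dictionary. This interval has length at most $2L/\mu$. With $\|u\|^2=\frac\mu2\int u^2\,dP_X$, (StC) and (Bd) hold with $\sigma^2=L^2/(2\mu)$ and $b=4L^2/(3\mu)$. Bounded least squares regression is a special case.
- *Gaussian model.* Let $Z_i\sim\mathcal N(\theta,\sigma^2I)$ in a Euclidean space and $\gamma(u;z)=\|u\|^2-2\langle u,z\rangle$. Then $R(u)=\|u-\theta\|^2-\|\theta\|^2$, and (StC) and (Flu) hold with $b=0$.

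### 2.2. Leave-$p$-out averaging

Fix $1\le p\le n-1$ and set $m=n-p$. For a set $e\subset\{1,\dots,n\}$ of cardinality $p$, let $\hat f^{(e)}$ minimize $\sum_{i\notin e}\gamma(f_j;Z_i)$ over the dictionary. Ties are broken in favour of the smallest index. The *Lpo average* is
$$\bar f_p=\binom np^{-1}\sum_{|e|=p}\hat f^{(e)}.\tag{2}$$
This is subagging with all subsamples of size $m$. For a fixed dictionary, it is also aggregated hold-out with all validation sets of size $m$. Computing it requires neither the norm nor the constants $\sigma$ and $b$.

### 2.3. Closed-form expressions

Let $\hat f$ be the ERM based on $Z_1,\dots,Z_m$. Its instability with respect to $d$ observations is measured by
$$v(d)=\mathbb E\big\|\hat f-\mathbb E[\hat f\mid Z_1,\dots,Z_{m-d}]\big\|^2,\qquad 0\le d\le m.$$
The spread of the terms of (2) is measured by
$$G_p=\mathbb E\Big[\binom np^{-1}\sum_{|e|=p}\|\hat f^{(e)}-\bar f_p\|^2\Big].$$
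Let $V_k$ be the total variance of the terms of order $k$ in the Hoeffding decomposition of $\hat f$ [Hoeffding (1948), Efron and Stein (1981)].

**Lemma 2.1.** *For $0\le d\le m$,*
$$v(d)=\sum_{k=1}^mV_k\Big[1-\binom{m-d}k\Big/\binom mk\Big].$$
*In particular $v$ is nondecreasing and concave, and $v(0)=0$. Moreover,*
$$G_p=\sum_{d=0}^m\frac{\binom md\binom pd}{\binom np}\,v(d)=\sum_{k=1}^mV_k\Big[1-\binom mk\Big/\binom nk\Big].\tag{3}$$

**Proposition 2.1.** *We have $\mathbb E R(\bar f_p)\le\mathbb ER(\hat f)-G_p$, with equality when $R(u)-\|u\|^2$ is affine.*

Proposition 2.1 is the ambiguity decomposition of Krogh and Vedelsby (1995). Bounds based on Jensen's inequality alone discard $G_p$. Formula (3) allows us to keep it.

## 3. Optimal leave-$p$-out averaging for aggregation

### 3.1. Main oracle inequality

For $0<\varepsilon<1$, define
$$\psi_\varepsilon(r)=\Big(\varepsilon+\frac1r\Big)\log(1+r),\qquad\Psi(\varepsilon)=\min_{r\ge0}\psi_\varepsilon(r),\qquad\Gamma(\varepsilon)=\frac2{(1-\varepsilon)\Psi(\varepsilon)},$$
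with $\psi_\varepsilon(0)=1$.

**Theorem 3.1 (Oracle inequality).** *Assume (StC) and (Flu). For every $1\le p\le n-1$,*
$$\mathbb E\,R(\bar f_p)\le\min_{j\le M}R(f_j)+\Gamma\Big(\frac pn\Big)\,(\kappa_q\sigma^2+b)\,\frac{\log M}n,\tag{4}$$
*where $q=p(n-p)/n$ and $\kappa_q=(q+1)/(q-\sqrt q/2)$.*

Since $q\ge1/2$, we always have $\kappa_q<11$. Also $\kappa_q\to1$ when $\min(p,n-p)\to\infty$.

**Corollary 3.1 (Optimizing the bound).**

1. *For every $\varepsilon\in(0,1)$,*
$$\frac1{\varepsilon(1-\varepsilon)\log(e/\varepsilon)}\le\Gamma(\varepsilon)\le\frac2{\varepsilon(1-\varepsilon)\log(e/\varepsilon)}.$$
2. *For $\varepsilon\ge1/2$, $\Gamma(\varepsilon)=2/(1-\varepsilon)$.*
3. *Let $r_*=2.5128\ldots$ be the positive root of $\log(1+r)=r/2$. The unique minimizer of $\Gamma$ and its minimum are*
$$\varepsilon_*=\frac{r_*-1}{2r_*}=0.3010\ldots,\qquad\Gamma(\varepsilon_*)=\frac{16\,r_*}{(1+r_*)^2}=3.258\ldots$$

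Thus $\bar f_p$ is an optimal aggregation procedure in the three examples of Section 2.1.2 whenever $p/n$ stays away from $0$ and $1$. If the candidates are produced by arbitrary learning algorithms from an independent training sample, (4) applies conditionally on that sample. This gives a resampled validation rule with leading constant one and a fast remainder.

The proof bounds the overfitting of $\hat f$ by the information it carries about each observation, in the manner of Russo and Zou (2016), Xu and Raginsky (2017) and Bu, Zou and Veeravalli (2020). The additional step is to recentre the contrast at the conditional mean of $\hat f$ before each new observation. This brings in the whole function $v$, whose concavity produces $\Gamma$.

### 3.2. Sharpness of the oracle inequality

In the Gaussian model with a given $\sigma$, let $\mathcal R(n,p,M)$ be the supremum of $\mathbb E\,\mathcal E(\bar f_p)$ over all dimensions, all means $\theta$ and all dictionaries of size $M$.

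**Theorem 3.2 (Exact worst-case risk).** *Along any sequence of triples $(n,p,M)$ such that $\log M/\log^2(en/p)\to\infty$,*
$$1-o(1)\le\frac{\mathcal R(n,p,M)}{\Gamma(p/n)\,\sigma^2\log M/n}\le11.$$
*If in addition $\min(p,n-p)\to\infty$, the ratio tends to $1$.*

For such dictionaries, $\bar f_p$ reaches the rate $\log M/n$ if and only if $p/n$ stays away from $0$ and $1$. The value $\varepsilon_*$ minimizes the true asymptotic worst-case risk, and not merely an upper bound. The same constant appears in density estimation.

**Corollary 3.2 (Density estimation).** *Let $s\equiv1$ on $[0,1]$ and $p/n\to\varepsilon\in(0,1)$. Consider sequences of dictionaries of $M$ densities with $\max_j\|f_j-s\|_\infty\to0$. Every such sequence satisfies*
$$\limsup_n\ n\,\mathbb E\,\mathcal E(\bar f_p)\le\Gamma(\varepsilon)\log M.$$
*For every $\eta>0$ and every large enough $M$, some such sequence satisfies*
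$$\liminf_n\ n\,\mathbb E\,\mathcal E(\bar f_p)\ge(1-\eta)\Gamma(\varepsilon)\log M.$$

### 3.3. $V$-fold averaging and the bootstrap

Optimality does not require all the splits. Suppose that $V\ge2$ divides $n$, and cut the sample into $V$ equal blocks. Let $\bar f_{V\text{-}\mathrm F}$ be the mean of the $V$ ERMs obtained by leaving out one block.

**Corollary 3.3 ($V$-fold averaging).** *Under (StC) and (Flu),*
$$\mathbb E\,\mathcal E(\bar f_{n/V})\le\mathbb E\,\mathcal E(\bar f_{V\text{-}\mathrm F})\le4(11\sigma^2+b)\,\frac V{\log(eV)}\,\frac{\log M}n.$$

The first inequality and Theorem 3.2 show that the factor $V/\log(eV)$ has the right order. With $V=2$, the mean of the ERMs computed on the two halves of the sample is optimal.

In Breiman's original procedure, $B$ bootstrap samples of size $n$ are drawn with replacement. Let $\bar f_{\mathrm{Bag}}$ be the mean of the $B$ corresponding ERMs.

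**Theorem 3.3 (Bagging).** *Under (StC) and (Bd), for every $B\ge2$,*
$$\mathbb E\,R(\bar f_{\mathrm{Bag}})\le\min_{j\le M}R(f_j)+(1280\,\sigma^2+24\,b)\,\frac{\log M}n.$$

The constants in this last bound have not been optimized.

### 3.4. Deviations

Audibert (2007) showed that progressive mixtures are optimal in expectation but not in deviation. Lpo averaging behaves in the same way. Let $\Phi$ denote the standard normal distribution function.

**Proposition 3.1.** *In the one-dimensional Gaussian model, for all $n$, $p$ and $z>0$, there are a mean $\theta$ and a dictionary of size two such that*
$$\mathbb P\Big[\mathcal E(\bar f_p)\ge\frac{\sigma^2}n\Big(e^{z^2(n-p)/(2p)}-1\Big)\Big]\ge\frac{\Phi(-z-1)}2.$$

When $p/n$ stays away from $1$, the worst-case excess risk at confidence $1-\alpha$ therefore grows at least like a power of $1/\alpha$.

## 4. Discussion

*Choice of $p$.* Celisse (2014) showed that the best $p$ depends on the goal. Leave-one-out is best for risk estimation, $p/n\to0$ gives efficient selection, and $p/n\to1$ identifies a parametric model. Aggregation is a further regime, in which $p/n$ must stay away from both endpoints. When $p$ is small, the ERMs are too similar for averaging to offset their overfitting. When $p$ is close to $n$, each ERM uses too few observations.

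*Size of the constant.* In the Gaussian model, the classical bound for exponential weights has constant $4$ and uses the value of $\sigma$ [Leung and Barron (2006)]. Half-sampling also gives $4$ asymptotically, and $p\approx0.3\,n$ gives $3.258\ldots$, in both cases without knowledge of $\sigma$. This is the best constant among Lpo averages. We do not claim that it is the best among all estimators.

*Scope.* The exact constant is established for large $M$ and for $b$ negligible compared with $\sigma^2$. The lower bound does not cover small dictionaries with $p=o(n)$. Finally, our results treat candidates that are independent of the resampled data. They do not cover the version of aggregated hold-out in which the candidates are retrained on every split.

## Appendix A. Upper bounds

### A.1. Closed-form expressions

**Proof of Lemma 2.1.** Write the Hoeffding decomposition as $\hat f=\sum_{S\subset\{1,\dots,m\}}h_S$. Its terms are orthogonal, and conditioning on $(Z_i)_{i\in A}$ keeps exactly those with $S\subset A$. Since $\hat f$ is symmetric in the observations, $\mathbb E\|h_S\|^2=V_k/\binom mk$ when $|S|=k\ge1$. Counting the subsets of $\{1,\dots,m-d\}$ gives the formula for $v$. The sequence $j\mapsto\binom jk$ is nondecreasing and convex, so $v$ is nondecreasing and concave.

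Let $T$ and $T'$ be independent uniform subsets of $\{1,\dots,n\}$ of cardinality $m$, and let $\hat f_T$ and $\hat f_{T'}$ be the corresponding ERMs. Then $G_p=\frac12\mathbb E\|\hat f_T-\hat f_{T'}\|^2$. Given $T$, $T'$ and the shared observations, the two ERMs are i.i.d. Hence
$$G_p=\mathbb E\,v(D),\qquad D=|T\setminus T'|,\qquad\mathbb P(D=d)=\binom md\binom pd\Big/\binom np.\tag{5}$$
Each $k$-subset of $T$ lies in $T'$ with probability $\binom mk/\binom nk$. Therefore $\mathbb E\binom{m-D}k=\binom mk^2/\binom nk$, which gives the last expression in (3). ∎

**Proof of Proposition 2.1.** Apply Jensen's inequality to $R-\|\cdot\|^2$ and the average (2). The mean of $\|\hat f^{(e)}\|^2$ exceeds $\|\bar f_p\|^2$ by the mean of $\|\hat f^{(e)}-\bar f_p\|^2$. Each $\hat f^{(e)}$ has the law of $\hat f$, and the claim follows by taking expectations. ∎

### A.2. Proof of Theorem 3.1

Write $\hat f=f_J$ and $\varepsilon=p/n$, so that $q=m\varepsilon$. Define the expected overfitting
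$$g=\mathbb E\Big[R(\hat f)-\frac1m\sum_{i=1}^m\gamma(\hat f;Z_i)\Big].$$
The expected empirical risk of $\hat f$ is at most $\min_jR(f_j)$. By Proposition 2.1,
$$\mathbb E\,\mathcal E(\bar f_p)\le g-G_p.\tag{6}$$
We may assume $g>0$.

*Step 1: information carried by each observation.* Let $\mathcal F_i$ be generated by $Z_1,\dots,Z_i$. Fix $1\le i\le m$, and set $d=m-i+1$ and $u=\mathbb E[\hat f\mid\mathcal F_{i-1}]\in\mathcal C$.

By symmetry, $g=\mathbb E\,\zeta(\hat f;Z_i)$. Since $Z_i$ is independent of $\mathcal F_{i-1}$, we have $\mathbb E\,\zeta(u;Z_i)=0$. In particular $v(d)=\mathbb E\|\hat f-u\|^2>0$, because $g>0$.

Let $Q_j$ be the conditional law of $Z_i$ given $\mathcal F_{i-1}$ and $J=j$. The entropy inequality $\mathbb E_QY\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^Y$ and (Flu) give, for $0<\lambda<1/b$,
$$\lambda\,\mathbb E_{Q_j}\big[\zeta(f_j;\cdot)-\zeta(u;\cdot)\big]\le\mathrm{KL}(Q_j\|P)+\frac{2\sigma^2\lambda^2\|f_j-u\|^2}{1-b\lambda}.$$
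Averaging over $J$ and $\mathcal F_{i-1}$ yields
$$\lambda g\le I_i+\frac{2\sigma^2\lambda^2v(d)}{1-b\lambda},$$
where $I_i=\mathbb E\,\mathrm{KL}(Q_J\|P)$ is the conditional mutual information between $J$ and $Z_i$ given $\mathcal F_{i-1}$.

For $\lambda=g/(4\sigma^2v(d)+bg)$, the last term equals $\lambda g/2$, so that $I_i\ge\lambda g/2$. By the chain rule, $\sum_iI_i$ is at most the entropy of $J$. Consequently,
$$\log M\ge g^2\sum_{d=1}^m\frac1{8\sigma^2v(d)+2bg}.\tag{7}$$

*Step 2: use of concavity.* Extend $v$ to $[0,\infty)$ by linear interpolation, with $v=v(m)$ beyond $m$. The function
$$\varphi(y)=8\sigma^2v(y+1)+2bg$$
is positive, nondecreasing and concave on $[0,\infty)$. It lies below a supporting line at $q$. This line can be written as
$$y\mapsto\varphi(q)\,\frac{1+ry/m}{1+r\varepsilon}\qquad\text{for some }r\ge0,$$
because it is nondecreasing and positive at $0$. The sum in (7) is therefore at least
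$$\int_0^m\frac{dy}{\varphi(y)}\ge\frac{1+r\varepsilon}{\varphi(q)}\int_0^m\frac{dy}{1+ry/m}=\frac{m\,\psi_\varepsilon(r)}{\varphi(q)}\ge\frac{m\,\Psi(\varepsilon)}{\varphi(q)}.$$
With $A=\log M/(m\Psi(\varepsilon))$, we obtain
$$g^2\le A\big(8\sigma^2v(q+1)+2bg\big).\tag{8}$$

*Step 3: comparison with the Lpo saving.* The hypergeometric variable $D$ in (5) has mean $q$ and variance at most $q$. Hence
$$\mathbb E\min(D,q)=q-\tfrac12\mathbb E|D-q|\ge q-\sqrt q/2.$$
Since $v$ is concave and nondecreasing with $v(0)=0$, we have $v(D)\ge v(q+1)\min(D,q)/(q+1)$. Taking expectations gives $v(q+1)\le\kappa_qG_p$.

Inserting this in (8) and solving the quadratic inequality,
$$g\le\sqrt{8\kappa_q\sigma^2AG_p}+2bA\le G_p+2(\kappa_q\sigma^2+b)A.$$
Since $2A=\Gamma(\varepsilon)\log M/n$, the result follows from (6). ∎

### A.3. Proof of Corollary 3.1

We have
$$\psi_\varepsilon(r)=\int_0^1\frac{1+r\varepsilon}{1+ry}\,dy\ge\int_0^1\min(1,\varepsilon/y)\,dy=\varepsilon\log(e/\varepsilon).$$
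Taking $r=1/\varepsilon$ gives $\Psi(\varepsilon)\le2\varepsilon\log(e/\varepsilon)$. This proves item 1.

Next, $\psi_\varepsilon'(r)=(\varepsilon-h(r))/(1+r)$, where
$$h(r)=\frac{(1+r)\log(1+r)-r}{r^2}=\int_0^1\frac{1-y}{1+ry}\,dy$$
decreases strictly from $1/2$ to $0$. For $\varepsilon\ge1/2$, the minimum of $\psi_\varepsilon$ is thus at $r=0$, which proves item 2. For $\varepsilon<1/2$, it is at the root of $h(r)=\varepsilon$.

Finally, for every $\varepsilon$,
$$(1-\varepsilon)\Psi(\varepsilon)\le(1-\varepsilon)\Big(\varepsilon+\frac1{r_*}\Big)\frac{r_*}2\le\frac{(1+r_*)^2}{8r_*}.$$
The second inequality is strict unless $\varepsilon=\varepsilon_*$. At that point the first is also an equality, because $h(r_*)=\varepsilon_*$. This proves item 3. ∎

### A.4. Proof of Corollary 3.3

Averaging $\bar f_{V\text{-}\mathrm F}$ over all permutations of the sample gives $\bar f_{n/V}$. The first inequality follows from the convexity of $R$.

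For the second, regard each block as one observation, with the contrast averaged over the block. The risk is unchanged, and (Flu) holds with $\sigma^2V/n$ and $bV/n$ in place of $\sigma^2$ and $b$. Apply Theorem 3.1 with $V$ observations and $p=1$, and use $\Gamma(1/V)\le4V/\log(eV)$. ∎

### A.5. Proof of Theorem 3.3

Let $w$ and $w'$ be the multinomial weight vectors of two bootstrap samples, with ERMs $\hat f=f_J$ and $\hat f'$. Set
$$\Delta=\mathbb E\|\hat f-\hat f'\|^2,\qquad g=\frac1n\,\mathbb E\sum_{i=1}^nw_i\,\zeta(\hat f;Z_i).$$
As in (6),
$$\mathbb E\,\mathcal E(\bar f_{\mathrm{Bag}})\le g-\frac{B-1}{2B}\,\Delta\le g-\frac\Delta4.$$
We may assume $g>0$. Let $O=\{i:w_i'=0\}$ and
$$S_j=\sum_{i\in O}w_i\big[\zeta(f_j;Z_i)-\zeta(\hat f';Z_i)\big].$$
The set $O$ is independent of the data and of $w$. Moreover, $\hat f'$ does not depend on the observations indexed by $O$. Hence
$$\mathbb ES_J=(1-1/n)^n\,ng\ge ng/4.$$

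Condition on $w'$ and $(Z_i)_{i\notin O}$, which fixes $\hat f'$. Let $\lambda=1/(320\sigma^2+6b)$, and write $\lambda S_j=\sum_iw_ix_i$, with $x_i=0$ for $i\notin O$. By (Bd), the $x_i$ are independent, centred and bounded by $1/2$, with variance at most $4\lambda^2\sigma^2\|f_j-\hat f'\|^2$.

Integrating $e^{\lambda S_j}$ over $w$ gives
$$\Big(\frac1n\sum_ie^{x_i}\Big)^n\le\prod_i\exp(e^{x_i}-1)\le\prod_i(1+x_i+5x_i^2).$$
The last step is Taylor's formula on $[-1/2,1/2]$. The conditional expectation of $e^{\lambda S_j}$ is therefore at most $\exp(20n\lambda^2\sigma^2\|f_j-\hat f'\|^2)$.

Summing over $j$ and applying Jensen's inequality, we get
$$\lambda\,\mathbb ES_J-20n\lambda^2\sigma^2\Delta\le\log M.$$
Thus $g\le4\log M/(n\lambda)+80\lambda\sigma^2\Delta\le4\log M/(n\lambda)+\Delta/4$, which concludes the proof. ∎

## Appendix B. Lower bounds

### B.1. Proof of Theorem 3.2

The upper bounds follow from Theorem 3.1 with $b=0$. For the lower bound, we use a spherical code together with one better candidate that ERM rarely selects.

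Write $\varepsilon=p/n$ and $c=1-\varepsilon$, and fix $\tau\in(0,1/2)$. All $o(\cdot)$ terms are taken along the sequence, with $\tau$ fixed.

*Step 1: parameters.* Let $r$ be the maximum of $\tau$ and the minimizer of $\psi_\varepsilon$. If that minimizer is smaller than $\tau$, then $\Psi(\varepsilon)\ge1-\tau/2$ and $\psi_\varepsilon(\tau)\le1+\tau$. In all cases,
$$\psi_\varepsilon(r)\le(1+2\tau)\Psi(\varepsilon).$$
Since $\varepsilon\log(1+r)\le\psi_\varepsilon(r)$, Corollary 3.1 gives $\log(1+r)\le4\log(e/\varepsilon)$. Define
$$k=\Big\lfloor\frac{2(1-\tau)\log M}{\log(1+r)}\Big\rfloor,\qquad\rho^2=\frac r{1+r},\qquad\nu^2=\frac{\sigma^2k}m.$$
Then $k=O(\log M)$, and the assumption on $M$ gives $k/\log(e/\varepsilon)\to\infty$.

*Step 2: the code.* We use Shannon's random coding argument. Let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. A cap $\{x:\langle x,x_0\rangle\ge\rho\}$ of the unit sphere projects onto a $(k-1)$-dimensional ball of radius $\sqrt{1-\rho^2}$. The sphere has area $k\omega_k\le2k\omega_{k-1}$. The cap therefore has normalized measure at least
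$$\frac{(1+r)^{-k/2}}{2k}\ge\frac{M^{\tau-1}}{2k}.$$
A given direction is missed by $M-1$ independent uniform caps with probability at most $\exp(-M^\tau/(4k))=o(\varepsilon)$. Hence there are distinct unit vectors $c_1,\dots,c_{M-1}$ whose caps cover all of the sphere except a fraction $o(\varepsilon)$.

*Step 3: the dictionary.* Work in $\mathbb Re_0\oplus\mathbb R^k$, with $e_0$ a unit vector. Set
$$t=\frac{(1-\tau)\rho\nu}{1-c\rho^2},\qquad\delta=2(1-\tau)\,t\rho\nu=2t^2(1-c\rho^2).$$
For a number $H>0$ to be chosen, let $a=(t^2-\delta)/(2H)$ and
$$\theta=-He_0,\qquad f_j=tc_j\quad(j<M),\qquad f_M=ae_0.$$

Let $(\xi_0,\xi)\in\mathbb R\times\mathbb R^k$ be the mean of $Z_i-\theta$ over $i\le m$. The empirical risks on these observations are
$$t^2-2t\langle c_j,\xi\rangle\ \text{ for }f_j,\ j<M,\qquad t^2-\delta+a^2-2a\xi_0\ \text{ for }f_M.$$
The chi-square lower tail bound gives $\mathbb P(\|\xi\|\le(1-\tau)\nu)\le e^{-k\tau^2}=o(\varepsilon)$. With Step 2, it follows that outside an event of probability $o(\varepsilon)$,
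$$\max_j\langle c_j,\xi\rangle\ge\rho\|\xi\|\quad\text{and}\quad2t\max_j\langle c_j,\xi\rangle>\delta.$$
As $H\to\infty$ we have $a\to0$. We can thus fix $H$ so large that $a^2=o(\varepsilon t^2)$ and that the event
$$\Omega=\big\{\hat f\ne f_M\ \text{ and }\ \langle\hat f,\xi\rangle\ge t\rho\|\xi\|\big\}$$
satisfies $\mathbb P(\Omega^c)=o(\varepsilon)$.

*Step 4: reduction to one split.* Let $w$ be the fraction of splits that select $f_M$, and let $\bar f'$ be the projection of $\bar f_p$ on $\mathbb R^k$. Then
$$R(\bar f_p)=\|\bar f'\|^2+w^2a^2+w(t^2-\delta),\qquad R(f_M)=a^2+t^2-\delta.$$
Therefore $\mathcal E(\bar f_p)\ge\|\bar f'\|^2-t^2+(1-w)\delta-a^2$.

Let $\bar\xi$ be the analogue of $\xi$ for the whole sample, and let $U=\bar\xi/\|\bar\xi\|$. Since $U$ is symmetric in the observations, $\mathbb E\langle\bar f',U\rangle=\mathbb E\langle\hat f,U\rangle$. By the Cauchy–Schwarz inequality,
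$$\mathbb E\,\mathcal E(\bar f_p)\ge\big(\mathbb E\langle\hat f,U\rangle\big)^2-t^2+\delta\,\mathbb P(\hat f\ne f_M)-a^2.\tag{9}$$

*Step 5: correlation with the full sample.* We have $\bar\xi=c\xi+N$, where $N$ is a centred isotropic Gaussian vector independent of $Z_1,\dots,Z_m$. The conditional mean of $U$ given these observations is the gradient at $c\xi$ of the convex radial function $x\mapsto\mathbb E\|x+N\|$. It thus equals $\alpha\,\xi/\|\xi\|$ for a random $\alpha\in[0,1]$. It follows that
$$\mathbb E\langle\hat f,U\rangle\ge t\big(\rho\,\mathbb E\alpha-2\,\mathbb P(\Omega^c)\big),\qquad\mathbb E\alpha=\mathbb E\langle\xi/\|\xi\|,U\rangle.$$

After standardization, $\xi$ and $\bar\xi$ are Gaussian vectors with correlation $\sqrt c$. Let $a_j$ be the squared norm of the Hermite component of degree $j$ of the map $x\mapsto x/\|x\|$. Then $\sum_ja_j=1$. For $k\ge3$, the sum $\sum_jja_j$ is the Gaussian mean of the squared Hilbert–Schmidt norm of the gradient of this map. Hence
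$$\sum_jja_j=(k-1)\,\mathbb E[1/\chi_k^2]=\frac{k-1}{k-2}.$$
Mehler's formula and Jensen's inequality give
$$(\mathbb E\alpha)^2=\Big(\sum_ja_jc^{j/2}\Big)^2\ge c^{(k-1)/(k-2)}\ge c-\frac\varepsilon{k-2},$$
where we used $c\log(1/c)\le\varepsilon$. Therefore $(\mathbb E\langle\hat f,U\rangle)^2\ge t^2(c\rho^2-o(\varepsilon))$.

*Step 6: conclusion.* Recall that $1-c\rho^2\ge\varepsilon$ and $\delta=2t^2(1-c\rho^2)$. The right-hand side of (9) is thus at least $(1-o(1))\,t^2(1-c\rho^2)$. Since $\rho^2/(1-c\rho^2)=1/(\varepsilon+1/r)$,
$$t^2(1-c\rho^2)=\frac{(1-\tau)^2\sigma^2k}{m(\varepsilon+1/r)}=(1-o(1))\,(1-\tau)^3\,\frac{2\sigma^2\log M}{m\,\psi_\varepsilon(r)}.$$
The lower limit of the ratio in the theorem is therefore at least $(1-\tau)^3/(1+2\tau)$. Letting $\tau\to0$ completes the proof. ∎

### B.2. Proof of Corollary 3.2

The upper bound follows from Theorem 3.1 with $\sigma=1$ and $b\to0$. Here $\Gamma$ is continuous because $\Psi$ is concave and positive on $(0,1)$.

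For the lower bound, take the construction of Section B.1 with $\sigma=1$, the limiting value $\varepsilon$, and $\nu^2=k/(cn)$. It can be chosen so that $\sqrt n\,\theta$ and the $\sqrt nf_j$ do not depend on $n$. In the Gaussian case, $n$ times the right-hand side of (9) depends on the noise only through the joint law of $\sqrt n(\xi_0,\xi,\bar\xi)$, which is determined by $\varepsilon$. For $\tau$ small and $M$ large, this quantity is at least $(1-\eta)\Gamma(\varepsilon)\log M$.

Let $\phi(x)=(\sqrt2\cos(2\pi lx))_{1\le l\le k+1}$, and consider the dictionary of functions
$$x\mapsto1+\langle f_j-\theta,\phi(x)\rangle.$$
For large $n$, these are densities within $O(n^{-1/2})$ of $s$ in sup-norm. Up to terms that do not depend on the candidate, their contrast is that of the Gaussian model with observations $\theta+\phi(Z_i)$. The noise $\phi(Z_i)$ is centred and has identity covariance.

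Step 4 did not use Gaussianity, so (9) still holds, with $U=0$ when $\bar\xi=0$. The variables $\sqrt n\hat f$, $U$ and $\mathbf 1\{\hat f\ne f_M\}$ are bounded and almost everywhere continuous functions of $\sqrt n(\xi_0,\xi,\bar\xi)$. By the central limit theorem, $n$ times the right-hand side of (9) converges to its Gaussian value. ∎

### B.3. Proof of Proposition 3.1

By scaling, we may take $\sigma=1$. Let
$$\theta=n^{-1/2},\qquad w_0=e^{-z^2m/(2p)},\qquad a=\frac\theta{2w_0},$$
and take the dictionary $\{a,-a\}$. Let $w$ be the fraction of splits that select $a$.

The sample mean $\bar Z$ satisfies $\sqrt n\bar Z\le-z$ with probability $\Phi(-z-1)$. Given $\bar Z$, the mean of a subsample of size $m$ has law $\mathcal N(\bar Z,p/(nm))$. On the preceding event,
$$\mathbb E[w\mid\bar Z]\le\Phi\big(-z\sqrt{m/p}\big)\le w_0/2.$$
By Markov's inequality, $w\le w_0$ with conditional probability at least $1/2$. In that case,
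$$\mathcal E(\bar f_p)=4a(1-w)(\theta-aw)\ge\theta^2(1/w_0-1).\qquad∎$$

## References

- Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *NIPS* 20.
- Breiman, L. (1996). Bagging predictors. *Machine Learning* 24.
- Bu, Y., Zou, S. and Veeravalli, V. V. (2020). Tightening mutual information-based bounds on generalization error. *IEEE J. Sel. Areas Inf. Theory* 1.
- Bühlmann, P. and Yu, B. (2002). Analyzing bagging. *Ann. Statist.* 30.
- Buja, A. and Stuetzle, W. (2006). Observations on bagging. *Statist. Sinica* 16.
- Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization*. Springer.
- Celisse, A. (2014). Optimal cross-validation in density estimation with the $L^2$-loss. *Ann. Statist.* 42, 1879–1910.
- Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. *Ann. Statist.* 40.
- Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9.
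- Friedman, J. H. and Hall, P. (2007). On bagging and nonlinear estimation. *J. Statist. Plann. Inference* 137.
- Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19.
- Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* 36.
- Krogh, A. and Vedelsby, J. (1995). Neural network ensembles, cross validation, and active learning. *NIPS* 7.
- Larsen, K. G. (2023). Bagging is an optimal PAC learner. *COLT*.
- Lecué, G. and Mendelson, S. (2009). Aggregation via empirical risk minimization. *Probab. Theory Related Fields* 145.
- Lecué, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation. *Ann. Statist.* 42.
- Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52.
- Maillard, G. (2020). *Hold-out and Aggregated Hold-out*. Ph.D. thesis, Université Paris-Saclay.
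- Maillard, G., Arlot, S. and Lerasle, M. (2021). Aggregated hold-out. *J. Mach. Learn. Res.* 22.
- Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* 1738.
- Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. *AISTATS*.
- Soloff, J. A., Barber, R. F. and Willett, R. (2024). Bagging provides assumption-free stability. *J. Mach. Learn. Res.* 25.
- Tsybakov, A. B. (2003). Optimal rates of aggregation. *COLT*.
- Xu, A. and Raginsky, M. (2017). Information-theoretic analysis of generalization capability of learning algorithms. *NIPS* 30.
- Yang, Y. (2000). Mixing strategies for density estimation. *Ann. Statist.* 28.
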